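\documentclass[11pt,leqno]{scrartcl}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}_{\omega_0}}
\newcommand{\Lt}{\tilde{\Lambda}}
\newcommand{\Jt}{\tilde{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\title{On the optimal domains for higher eigenvalues of clamped plates and elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract } We show that the sum of the first $k$ Dirichlet eigenvalues has a bounded open minimizer among the open subsets of $\R^n$ of given measure. This holds in every dimension, for every elliptic system with constant coefficients of any order $2m$, and for every coercive function of the eigenvalues which increases in a locally bi-Lipschitz way. The eigenfunctions have the optimal regularity $W^{m,\infty}$. For the $k$-th eigenvalue alone of the vibrating plate, the buckling plate and the Lam\'e system, we prove that a measurable minimizer exists and that every minimizer has an eigenfunction of this regularity.

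\section{Introduction}

This paper deals with the following family of eigenvalue problems. Let $n\geq2$, $N\geq1$ and $m>l\geq0$ be integers. For $v,w\in W^{m,2}(\R^n;\R^N)$ put
\[
 a(v,w):=\int_{\R^n}Q(D^mv,D^mw)\,dx,\qquad b(v,w):=\int_{\R^n}D^lv\cdot D^lw\,dx .
\]
Here $Q$ is a symmetric bilinear form with constant coefficients which satisfies the Legendre--Hadamard condition. Equivalently, $a(v,v)\geq c\|D^mv\|^2_{L^2}$ for all $v$ and some $c>0$. The eigenvalues of an open set $\Omega$ of finite measure are
\[
 \Lambda_j(\Omega):=\min_{\substack{S\subset W^{m,2}_0(\Omega;\R^N)\\ \dim S=j}}\ \max_{v\in S\setminus\{0\}}\frac{a(v,v)}{b(v,v)} .
\]
The classical examples are
\begin{itemize}
\item[(V)] the vibrating clamped plate $\Delta^2u=\Lambda u$, where $N=1$, $m=2$, $l=0$;
\item[(B)] the buckling clamped plate $\Delta^2u=-\Lambda\Delta u$, where $N=1$, $m=2$, $l=1$;
\item[(L)] the Lam\'e system $-\alpha\Delta u-\beta\nabla\dv u=\Lambda u$ with $\alpha>0$ and $\alpha+\beta>0$, where $N=n$, $m=1$, $l=0$.
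\end{itemize}
Given $k\in\mathbb N$, $\omega_0>0$ and $F:(0,\infty)^k\to\R$, we ask whether
\[
 J(\Omega):=F(\Lambda_1(\Omega),\dots,\Lambda_k(\Omega))
\]
has a minimizer in $\Oc:=\{\Omega\subset\R^n:\Omega\text{ open},\ |\Omega|\leq\omega_0\}$. We use two hypotheses on $F$.
\begin{itemize}
\item[(F1)] $F$ is continuous and nondecreasing in each variable, $F(x)<F(y)$ if $x_j<y_j$ for all $j$, and $F(s,\dots,s,t)\to\infty$ as $t\to\infty$ for every $s>0$.
\item[(F2)] $F$ is locally Lipschitz, and on each compact set there is a $c>0$ such that $F(y)-F(x)\geq c\sum_j(y_j-x_j)$ whenever $x_j\leq y_j$ for all $j$.
\end{itemize}
Sums with positive weights, products and $\ell^p$-norms ($p<\infty$) satisfy both. If $k\geq2$, then $F(x)=x_k$ satisfies only (F1).

For the Laplacian, Bucur \cite{Bucur} and Mazzoleni and Pratelli \cite{MP} found minimizers among quasi-open sets. Bucur, Mazzoleni, Pratelli and Velichkov \cite{BMPV} then proved that bi-Lipschitz functionals have open minimizers, and that a minimizer of the $k$-th eigenvalue has a Lipschitz eigenfunction. Kriventsov and Lin \cite{KL1,KL2} studied the free boundary.

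For plates and systems, the existence results for open minimizers that we know of concern the first eigenvalue. Ashbaugh and Bucur \cite{AB} treated (B) in the plane. Stollenwerk \cite{Sto} treated (B) in all dimensions, and Leylekian \cite{Ley} the polyharmonic operator for $n\leq4m$. For (L) see Henrot, Lemenant and Privat \cite{HLP}. Recently De Philippis, Hirsch and Nahon \cite{DHN} obtained the optimal $W^{m,\infty}$-regularity for minimizers of general Bernoulli problems and applied it to $\Lambda_1$. For higher eigenvalues, already the boundedness of optimal sets is an obstacle, because the surgery arguments used for the Laplacian fail for fourth order problems (see \cite{CCL}).

Let us recall how \cite{BMPV} proceeds, and what is missing for systems. One adds a small ball to the optimal set and deduces that an eigenfunction is almost harmonic in that ball. The Alt--Caffarelli--Friedman monotonicity formula turns this into a gradient bound. If one minimizes a single eigenvalue and it is multiple, the comparison gives no information on any fixed eigenfunction. One then has to perturb the functional. The perturbed eigenfunctions are controlled only on scales which shrink to zero with the perturbation, and the maximum principle is needed to reach a fixed scale. Plates and systems have neither this monotonicity formula nor a maximum principle for their solutions.

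We extend both results of \cite{BMPV}. Under (F1) and (F2), we prove for all $n,N,m,l,Q$ and $k$ that $J$ has a bounded minimizer $\Omega^\ast\in\Oc$ whose first $k$ eigenfunctions belong to $W^{m,\infty}(\R^n)$ (Theorem \ref{th:domain}). No better regularity can be expected, since $D^mu$ jumps across the boundary already for a ball. For (V), (B) and (L), we prove that the $k$-th eigenvalue has a bounded measurable minimizer, and that every minimizer has an eigenfunction in $W^{m,\infty}(\R^n)$, whatever the multiplicity (Theorem \ref{th:single}). We do \emph{not} prove that this last minimizer can be chosen open with eigenvalues taken in $W^{m,2}_0$. That question remains open.

The main tool for Theorem \ref{th:single} is a maximum principle for the highest derivatives of a clamped eigenfunction, valid on arbitrary open sets (Lemma \ref{la:max}). It bounds $D^mu$ in the whole domain by its size in an arbitrarily thin boundary layer. The auxiliary function in its proof is of the type introduced by Miranda \cite{Mir} and Payne \cite{Pay}.

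\section{Existence of a minimizer}

We begin with the relaxed eigenvalues of \cite{AB}. For a measurable set $E$ of finite measure let
\[
 \W(E):=\{v\in W^{m,2}(\R^n;\R^N): v=0\text{ a.e. outside }E\}.
\]
Define $\Lt_j(E)$ and $\Jt(E)$ as above, with $\W(E)$ in place of $W^{m,2}_0$. We set $\Jt(E)=\infty$ if $\dim\W(E)<k$. For open sets, $\Lt_j\leq\Lambda_j$. With $\kappa:=2(m-l)/n$ we have $\Lt_j(tE)=t^{-n\kappa}\Lt_j(E)$.

All derivatives of $v\in\W(E)$ vanish a.e.\ outside $E$. Sobolev's and H\"older's inequalities therefore give
\begin{equation}\label{eq:poinc}
 \|v\|^2_{W^{m,2}}\leq C(|E|)\,a(v,v),\qquad \Lt_1(E)\geq c\,|E|^{-\kappa},
\end{equation}
where $C(\cdot)$ is nondecreasing. If $D$ is a unit cube or a ball of radius between $1$ and $2$, they also give
\begin{equation}\label{eq:local}
 \|v\|^2_{W^{m-1,2}(D)}\leq C\,|E\cap D|^{1/n}\,\|v\|^2_{W^{m,2}(D)} .
\end{equation}
Summing \eqref{eq:local} over distant cubes shows that $\W(E)$ embeds compactly into $W^{m-1,2}$. Hence there are eigenfunctions $u_1,\dots,u_k$, which we always take $b$-orthonormal. We write $u=(u_1,\dots,u_k)$.

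A minimizing sequence may split into pieces which drift apart. We therefore work first on $X:=\R^n\times\mathbb N$, a disjoint union of copies of $\R^n$ that we call sheets. Different sheets have infinite distance. The definitions and inequalities above carry over to subsets of $X$ by summation over the sheets. The next lemma is a form of the concentration-compactness principle \cite{Lions}.

\begin{lemma}\label{la:cpt}
Let $(E_i)_i$ be measurable sets of bounded measure with $\Lt_j(E_i)\to L_j<\infty$ for $j\leq k$.
\begin{enumerate}
\item[(a)] If $E_i\subset X$ and $|E_i|\leq\omega_0$, there is an $E\subset X$ with $|E|\leq\omega_0$ and $\Lt_j(E)\leq L_j$ for $j\leq k$.
\item[(b)] If $E_i,E\subset\R^n$ and $|E_i\triangle E|\to0$, then $\Lt_j(E)\leq L_j$. Along a subsequence, the eigenfunctions converge weakly in $W^{m,2}$ and strongly in $W^{m-1,2}$ to functions in $\W(E)$.
\end{enumerate}
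\end{lemma}
\begin{proof}
By \eqref{eq:poinc}, the vectors $u^i$ of eigenfunctions are bounded in $W^{m,2}$.

(a) Divide $X$ into unit cubes. Let $y^i_1,y^i_2,\dots$ be the centers of distinct cubes, listed in order of decreasing measure of their intersection with $E_i$. Each cube other than the first $S$ meets $E_i$ in measure at most $\omega_0/S$. By \eqref{eq:local},
\begin{equation}\label{eq:tail}
 \|u^i\|^2_{W^{m-1,2}}\leq CS^{-1/n}\quad\text{outside the first $S$ cubes.}
\end{equation}
After passing to a diagonal subsequence, each distance $\dist(y^i_s,y^i_t)$ either is eventually bounded or tends to infinity. The first alternative is an equivalence relation between indices. Let $\Sigma$ contain one index from each class.

For $s\in\Sigma$, restrict $u^i$ to the sheet of $y^i_s$ and translate $y_s^i$ to the origin. Along a further subsequence these functions converge to some $U^s$, weakly in $W^{m,2}(\R^n)$, strongly in $W^{m-1,2}_{\rm loc}$ and almost everywhere. Let $U$ be equal to $U^s$ on the sheet $s\in\Sigma$ and zero on the other sheets. Put $E:=\{U\neq0\}$.

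For fixed $R$ and finitely many $s\in\Sigma$, the balls $B_R(y^i_s)$ are eventually disjoint. Thus $U\in W^{m,2}(X)$, and $|E|\leq\omega_0$ by Fatou's lemma. Let $c\in\R^k$ be a unit vector, $v^i:=\sum_jc_ju^i_j$ and $V:=\sum_jc_jU_j$. The first $S$ cubes are covered by finitely many such balls, so \eqref{eq:tail} gives $b(V,V)=1$.

Take $\varphi\in C^\infty_c(X)$ supported on the sheets in $\Sigma$. Let $\varphi^i$ be obtained by moving its part on the sheet $s$ to $y_s^i$. Then
\[
 \sum_jc_j^2L_j=\lim_i a(v^i,v^i)\geq\lim_i\big(2a(v^i,\varphi^i)-a(\varphi^i,\varphi^i)\big)=2a(V,\varphi)-a(\varphi,\varphi).
\]
Letting $\varphi\to V$, we get $a(V,V)\leq\sum_jc_j^2L_j$. The min-max principle gives $\Lt_j(E)\leq L_j$.

(b) For large $R$ and $i$, the measure $|E_i\setminus B_R|$ is small. By \eqref{eq:local} and Rellich's theorem, a weakly convergent subsequence of $(u^i)_i$ converges strongly in $W^{m-1,2}$. The limits are $b$-orthonormal and vanish a.e.\ outside $E$. The claim follows from the lower semicontinuity of $a$.
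\end{proof}

Assume (F1) from now on. By \eqref{eq:poinc} and (F1), $\Lt_k$ is bounded along a minimizing sequence. Lemma \ref{la:cpt}(a) then provides a minimizer of $\Jt$ among the measurable subsets of $X$ of measure at most $\omega_0$. In the next two lemmas, $E$ is such a minimizer and $u$ is its vector of eigenfunctions. Constants may depend on $E$.

\begin{lemma}\label{la:inward}
If $\eps\geq0$, $|E'|\leq\omega_0$ and $\Lt_j(E')\leq\Lt_j(E)+\eps$ for all $j\leq k$, then $\omega_0-|E'|\leq C\eps$. In particular, $|E|=\omega_0$ and $E=\{u\neq0\}$ up to a null set.
\end{lemma}
\begin{proof}
Write $|E'|=(1-t)\omega_0$ and $\kappa':=\min\{1,\kappa\}$. Dilating $E'$ to measure $\omega_0$ multiplies its eigenvalues by $(1-t)^\kappa\leq1-\kappa't$. The $j$-th eigenvalue of the dilated set is therefore at most $\Lt_j(E)+\eps-\kappa't\Lt_1(E)$. By (F1) and minimality, $\kappa't\Lt_1(E)\leq\eps$. For the last statement take $\eps=0$, with $E'=E$ and with $E'=\{u\neq0\}$.
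\end{proof}

The following nondegeneracy property replaces the surgery arguments. For minimizers of Bernoulli functionals, see \cite{AC,DHN}.

\begin{lemma}\label{la:nondeg}
There is a $c_0>0$ with the following property. Let $x\in X$, $0<r\leq1$ and $v(y):=r^{-m}u(x+ry)$. If $\|v\|^2_{W^{m,2}(B_2)}\leq c_0$, then $u=0$ a.e.\ in $B_r(x)$.
\end{lemma}
\begin{proof}
For $1\leq\rho\leq2$ put
\[
 G(\rho):=\|v\|^2_{W^{m,2}(B_\rho)},\qquad V(\rho):=r^{-n}|E\cap B_{r\rho}(x)| .
\]
Let $1\leq\rho<\rho+h\leq2$. Choose $\eta\in C^\infty_c(B_{\rho+h})$ with $\eta=1$ in $B_\rho$ and $|D^j\eta|\leq Ch^{-j}$.

Multiplying the $u_j$ by $1-\eta((\cdot-x)/r)$ gives functions in $\W(E\setminus B_{r\rho}(x))$. This changes the numbers $a(u_i,u_j)$ and $b(u_i,u_j)$ by at most $C\eps$, where $\eps:=r^nh^{-2m}G(\rho+h)$. If $\eps$ is below a fixed constant, the min-max principle gives $\Lt_j(E\setminus B_{r\rho}(x))\leq\Lt_j(E)+C\eps$. Then $r^nV(\rho)\leq C\eps$ by Lemma \ref{la:inward}. For larger $\eps$ this inequality is trivial. Hence
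\begin{equation}\label{eq:vol}
 V(\rho)\leq Ch^{-2m}G(\rho+h).
\end{equation}

The rescaled eigenvalue equation gives $a(v_j,\eta^2v_j)=r^{2(m-l)}\Lt_j(E)\,b(v_j,\eta^2v_j)$. In the difference $a(\eta v_j,\eta v_j)-a(v_j,\eta^2v_j)$, the terms which are quadratic in $D^mv_j$ cancel. Since $\|\eta v_j\|^2_{W^{m,2}}\leq Ca(\eta v_j,\eta v_j)$, we obtain
\begin{equation}\label{eq:cacc}
 G(\rho)\leq Ch^{-2m}\,G(\rho+h)^{1/2}\,\|v\|_{W^{m-1,2}(B_{\rho+h})}.
\end{equation}
We estimate the last factor by \eqref{eq:local} and \eqref{eq:vol}. For $\rho+2h\leq2$ this yields
\[
 G(\rho)\leq Ch^{-3m}\,G(\rho+2h)^{1+\frac1{2n}} .
\]
Thus $G_i:=G(1+2^{-i})$ satisfies $G_{i+1}\leq C\,8^{mi}G_i^{1+1/(2n)}$. If $G_0$ is small enough, then $G_i\to0$, and so $G(1)=0$.
\end{proof}

We can now return to $\R^n$.

\begin{proposition}\label{prop:exist}
Assume (F1). Then $\Jt$ has a minimizer among the measurable subsets of $\R^n$ of measure at most $\omega_0$. Every minimizer $E$ is bounded up to a null set and satisfies the conclusions of Lemmas \ref{la:inward} and \ref{la:nondeg}.
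\end{proposition}
\begin{proof}
Let $E$ be a minimizer in $X$. As $u\in W^{m,2}(X)$, the hypothesis of Lemma \ref{la:nondeg} with $r=1$ holds for all $x$ outside finitely many balls. Hence, up to a null set, $E=\{u\neq0\}$ consists of finitely many bounded pieces on different sheets. We translate these pieces into one copy of $\R^n$, at positive distance from each other. This changes neither the measure nor the eigenvalues. So the minimum over $X$ is attained in $\R^n$, and every minimizer in $\R^n$ is a minimizer in $X$.
\end{proof}

\subsection{Regularity of the eigenfunctions}

We first show that an eigenfunction almost solves its equation in a ball, provided that adding this ball lowers the eigenvalues only a little. For integers $p\geq1$ let
\[
 F_p(A):=\Big(\sum_{j=1}^k\Lt_j(A)^p\Big)^{1/p}.
\]
Part (b) of the next lemma will only be needed in Section \ref{sec:single}.

\begin{lemma}\label{la:resid}
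Let $A\subset\R^n$ be measurable, with $|A|\leq2\omega_0$, $\Lt_k(A)\leq L$ and eigenfunctions $u_1,\dots,u_k$. Let $B$ be a ball of radius $r\leq1$ and let $z\in W^{m,2}_0(B)$ satisfy $a(z,z)=1$. Put $R_j:=a(u_j,z)-\Lt_j(A)\,b(u_j,z)$.
\begin{enumerate}
\item[(a)] For every $j\leq k$ we have $R_j^2\leq C\big(F_1(A)-F_1(A\cup B)\big)$.
\item[(b)] There is an $r_0=r_0(A,p)>0$ such that $R_k^2\leq C\big(F_p(A)-F_p(A\cup B)\big)$ if $r\leq r_0$.
\end{enumerate}
The constant $C$ depends only on $L$, $\omega_0$, $k$ and the forms $a,b$. In particular, it does not depend on $p$.
\end{lemma}
\begin{proof}
Write $\lambda_i:=\Lt_i(A)$. The functions $w_i:=\lambda_i^{-1/2}u_i$ are $a$-orthonormal. For $z':=z-\sum_ia(z,w_i)w_i$ we have
\[
 a(z',z')\leq1,\qquad b(w_i,z')=-\lambda_i^{-3/2}R_i .
\]
Fix $j$. We may assume that $R_j\neq0$, so that $z'\neq0$. Put $\zeta:=a(z',z')^{-1/2}z'$ and $s_i:=b(w_i,\zeta)$. Then $s_j^2\geq L^{-3}R_j^2$. By \eqref{eq:poinc}, the $s_i$ and $b(\zeta,\zeta)$ are bounded by $C$.

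Let $\tau:=\lambda_js_j$ and replace $w_j$ by $(w_j+\tau\zeta)/\sqrt{1+\tau^2}$. The resulting family is $a$-orthonormal in $\W(A\cup B)$. In this basis $b$ has the matrix $M=\operatorname{diag}(\lambda_i^{-1})+H$, where the only nonzero entries of $H$ are
\[
 H_{jj}=\frac{\lambda_js_j^2+\tau^2b(\zeta,\zeta)}{1+\tau^2},\qquad H_{ij}=H_{ji}=\frac{\tau s_i}{\sqrt{1+\tau^2}}\quad(i\neq j).
\]
In particular,
\[
 cs_j^2\leq H_{jj}\leq Cs_j^2,\qquad |H|^2\leq Cs_j^2\sum_is_i^2 .
\]
By the min-max principle, the $i$-th largest eigenvalue of $M$ is at most $1/\Lt_i(A\cup B)$.

(a) Taking the trace gives $\sum_i\big(1/\Lt_i(A\cup B)-1/\lambda_i\big)\geq cs_j^2$. Since $c\leq\Lt_i(A\cup B)\leq\lambda_i$, the claim follows.

(b) Let $j=k$. Both $|R_i|$ and $|a(z,w_i)|$ are bounded by $C\|u\|_{W^{m,2}(B)}$. This norm tends to zero with $r$, uniformly in the center of $B$. Hence $\sum_is_i^2\to0$ uniformly as $r\to0$. The function $M\mapsto(\operatorname{tr}M^{-p})^{1/p}$ is smooth on positive definite matrices. For small $r$, Taylor's formula gives
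\[
 F_p(A\cup B)\leq(\operatorname{tr}M^{-p})^{1/p}\leq F_p(A)-\lambda_k^2\Big(\frac{\lambda_k}{F_p(A)}\Big)^{p-1}H_{kk}+C(A,p)\,s_k^2\sum_is_i^2 .
\]
Because $F_p(A)\leq k^{1/p}\lambda_k$, the coefficient of $H_{kk}$ is at least $\lambda_k^2/k$. If $r_0$ is small, the last term is at most half of the preceding one in absolute value. This proves (b).
\end{proof}

For a measurable set $A\subset\R^n$ let
\[
 A^\circ:=\{x\in\R^n:|B_r(x)\setminus A|=0\text{ for some }r>0\}.
\]
This set is open and $|A^\circ\setminus A|=0$. A continuous function which vanishes a.e.\ outside $A$ vanishes everywhere outside $A^\circ$.

We use two standard facts (see \cite[Chapter III]{Giaq}). First, suppose that $\int Q(D^mh,D^mz)=0$ for all $z\in W^{m,2}_0(B_r)$, and let $f=D^mh$. Then for $\rho\leq r$
\begin{equation}\label{eq:decay}
 \fint_{B_\rho}|f|^2\leq C\fint_{B_r}|f|^2,\qquad
 \fint_{B_\rho}|f-f_\rho|^2\leq C\frac{\rho^2}{r^2}\fint_{B_r}|f-f_r|^2,
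\end{equation}
where $f_\rho$ is the mean over $B_\rho$. Second, let $\Phi\geq0$ be nondecreasing and suppose that
\[
 \Phi(\rho)\leq\gamma\big[(\rho/r)^n+\delta\big]\Phi(r)+\gamma'r^{n-1}\qquad\text{for }\rho\leq r\leq r_1 .
\]
If $\delta$ is small in terms of $\gamma$ and $n$, then $\Phi(\rho)\leq C\rho^{n-1}$, with $C$ depending on $n,\gamma,\gamma',r_1$ and $\Phi(r_1)$.

In the proof of the next lemma, Steps 1 and 2 combine a replacement in balls with Morrey's theorem, as \cite{Sto} does for the first buckling eigenfunction. Step 3 is a version of the dichotomy argument of \cite{DHN}.

\begin{lemma}\label{la:reg}
Let $A\subset\R^n$ have finite measure, and let $v\in\W(A)$, $\Lambda,K>0$ and $0<r_0\leq1$. Suppose that
\begin{equation}\label{eq:hyp}
 |a(v,z)-\Lambda b(v,z)|^2\leq K\,|B\setminus A|\,a(z,z)
\end{equation}
for every ball $B$ of radius at most $r_0$ and every $z\in W^{m,2}_0(B)$. Then $v\in W^{m,\infty}(\R^n)$, and $v$ is a smooth solution of the eigenvalue equation in $A^\circ$. Moreover, there is a $\delta>0$ such that
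\begin{equation}\label{eq:layer}
 |D^mv(x)|\leq C_\ast\sqrt K\qquad\text{if }x\in A^\circ\text{ and }\dist(x,\partial A^\circ)<\delta .
\end{equation}
The constant $C_\ast$ depends only on $n,N,m$ and $Q$.
\end{lemma}
\begin{proof}
For $B\subset A^\circ$, the right-hand side of \eqref{eq:hyp} vanishes. This gives the equation in $A^\circ$, and smoothness follows from elliptic regularity.

\textbf{Step 1.} Let $B=B_r(x)$ with $r\leq r_0$. Let $h\in v+W^{m,2}_0(B)$ satisfy $\int Q(D^mh,D^mz)=0$ for all $z\in W_0^{m,2}(B)$. For $z=v-h$ we have $a(z,z)=a(v,z)$. By \eqref{eq:hyp} and Poincar\'e's inequality,
\begin{equation}\label{eq:repl}
 \int_B|D^m(v-h)|^2\leq CK|B\setminus A|+C\Lambda^2r^2\int_B|D^lv|^2 .
\end{equation}

\textbf{Step 2.} For $j<m$ and $\rho\leq r$, comparing $D^jv$ with its mean over $B_r$ gives
\[
 \int_{B_\rho}|D^jv|^2\leq C\Big(\frac\rho r\Big)^n\int_{B_r}|D^jv|^2+Cr^2\int_{B_r}|D^{j+1}v|^2 .
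\]
For $j=m$ we use \eqref{eq:decay} and \eqref{eq:repl}. After summation, $\Phi(\rho):=\|v\|^2_{W^{m,2}(B_\rho(x))}$ satisfies
\[
 \Phi(\rho)\leq C(\Lambda)\big[(\rho/r)^n+r^2\big]\Phi(r)+CKr^n .
\]
Hence $\Phi(\rho)\leq C\rho^{n-1}$ for small $\rho$, uniformly in $x$. By Morrey's Dirichlet growth theorem, the derivatives $D^jv$ with $j<m$ are uniformly $\frac12$-H\"older continuous. As they belong to $L^2(\R^n)$, they are bounded.

\textbf{Step 3.} Let $f:=D^mv$ and put
\[
 \sigma(x,r):=\Big|\fint_{B_r(x)}f\Big|,\qquad
 e(x,r):=\Big(\fint_{B_r(x)}|f-f_r|^2\Big)^{1/2},\qquad
 \theta(x,r):=\frac{|B_r(x)\setminus A|}{|B_r|}.
\]
We omit $x$ when it is fixed. Since $f=0$ a.e.\ outside $A$,
\begin{equation}\label{eq:cheb}
 \theta(r)\,\sigma(r)^2\leq e(r)^2 .
\end{equation}
By \eqref{eq:decay}, \eqref{eq:repl} and Step 2, there are $\tau\in(0,\frac12]$ and $C_1$, depending only on $n,N,m,Q$, and a constant $L$ depending also on $v$ and $\Lambda$, such that for $r\leq r_0$
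\begin{equation}\label{eq:iter}
 e(\tau r)\leq\tfrac14e(r)+C_1\sqrt{K\theta(r)}+Lr,\qquad
 |\sigma(\tau r)-\sigma(r)|\leq\tau^{-n/2}e(r).
\end{equation}
Put $S:=C_1\sqrt K$ and $D:=8\tau^{-n/2}S$. Iterating \eqref{eq:iter} with $\theta\leq1$, we find an $r_2\in(0,r_0]$ such that $Lr_2\leq S$ and $e(x,r)\leq2S$ for all $x$ and all $r\leq r_2$.

We claim that if $r\leq r_2$ and $\sigma(r)>4S+D$, then
\begin{equation}\label{eq:claim}
 |\sigma(\tau^ir)-\sigma(r)|\leq D\quad\text{for all }i,\qquad\text{and}\qquad\theta(\tau^ir)\to0 .
\end{equation}
Indeed, as long as $\sigma(\tau^ir)\geq4S$, the inequalities \eqref{eq:cheb} and \eqref{eq:iter} give
\[
 e(\tau^{i+1}r)\leq\tfrac12e(\tau^ir)+L\tau^ir .
\]
The sum of the corresponding numbers $e(\tau^ir)$ is then at most $2(e(r)+2Lr)\leq8S$. So $\sigma$ changes by at most $D$ in total and stays above $4S$. By induction this holds for all $i$. Thus $e(\tau^ir)\to0$, and \eqref{eq:cheb} gives $\theta(\tau^ir)\to0$.

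Below the radius $r_2$, a single step changes $\sigma$ by at most $D$. Apply \eqref{eq:claim} at the first index $i$, if there is one, with $\sigma(\tau^ir)>4S+D$. At every Lebesgue point $x$ of $f$ we obtain
\begin{equation}\label{eq:point}
 |f(x)|\leq\max\{\sigma(x,r),\,4S+2D\}+D\qquad\text{for every }r\leq r_2 .
\end{equation}
The choice $r=r_2$ shows that $f\in L^\infty(\R^n)$.

Finally, let $x\in A^\circ$ with $d:=\dist(x,\partial A^\circ)<r_2/4$, and let $x_0\in\partial A^\circ$ be a nearest point. Since $x_0\notin A^\circ$, the ball $B_d(x_0)$ contains a point $y$ at which $\R^n\setminus A$ has density one. By \eqref{eq:claim}, $\sigma(y,4d)\leq4S+D$. As $B_d(x)\subset B_{4d}(y)$,
\[
 \sigma(x,d)\leq\sigma(y,4d)+2^ne(y,4d)\leq4S+D+2^{n+1}S .
\]
Now \eqref{eq:point} with $r=d$ proves \eqref{eq:layer}.
\end{proof}

\begin{theorem}\label{th:reg}
Assume (F1) and (F2). Let $E\subset\R^n$ be a minimizer of $\Jt$ as in Proposition \ref{prop:exist}. Then $u_1,\dots,u_k\in W^{m,\infty}(\R^n)$.
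\end{theorem}
\begin{proof}
Let $B$ be a ball of radius at most $1$ and $V:=|B\setminus E|$. Shrinking $E\cup B$ to measure $\omega_0$ multiplies its eigenvalues by $(1+V/\omega_0)^\kappa\leq1+CV$. By \eqref{eq:poinc} and monotonicity, all eigenvalues involved lie in a fixed compact subset of $(0,\infty)$. Minimality and (F2) give
\[
 \Jt(E)\leq\Jt(E\cup B)+CV\leq\Jt(E)-c\big(F_1(E)-F_1(E\cup B)\big)+CV .
\]
By Lemma \ref{la:resid}(a), each $u_j$ satisfies \eqref{eq:hyp} with $A=E$. Lemma \ref{la:reg} finishes the proof.
\end{proof}

We identify each function in $W^{m,\infty}(\R^n)$ with its representative in $C^{m-1,1}(\R^n)$.

\subsection{The minimizing domain}

It remains to pass from the relaxed eigenvalues to the eigenvalues of an open set.

\begin{lemma}\label{la:approx}
Let $\Omega$ be an open set of finite measure and $d:=\dist(\cdot,\R^n\setminus\Omega)$. Suppose that $v\in W^{m,\infty}(\R^n)$ and that $D^jv=0$ outside $\Omega$ for all $j<m$. Then $|D^jv|\leq C\|D^mv\|_{L^\infty}d^{\,m-j}$ for $j<m$, and $v\in W^{m,2}_0(\Omega)$.
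\end{lemma}
\begin{proof}
The estimate is Taylor's formula at a nearest point of $\R^n\setminus\Omega$. Choose smooth functions $\eta_\eps$ with $\eta_\eps=0$ on $\{d\leq\eps\}$, $\eta_\eps=1$ on $\{d\geq2\eps\}$ and $|D^j\eta_\eps|\leq C\eps^{-j}$. Since $|\Omega|<\infty$, the set $\{d\geq\eps\}$ is compact. Hence $\eta_\eps v\in W^{m,2}_0(\Omega)$. Moreover,
\[
 \|(1-\eta_\eps)v\|^2_{W^{m,2}}\leq C\,|\{0<d<2\eps\}|\to0\qquad\text{as }\eps\to0. \qedhere
\]
\end{proof}

Assume (F1) and (F2), and let $E$ be a minimizer given by Proposition \ref{prop:exist}. We define
\begin{equation}\label{eq:domain}
 \Omega^\ast:=\{x\in\R^n:D^ju(x)\neq0\text{ for some }j<m\}.
\end{equation}

\begin{theorem}\label{th:domain}
Assume (F1) and (F2). The set $\Omega^\ast$ is open and bounded, has measure $\omega_0$, and minimizes $J$ in $\Oc$. The functions $u_1,\dots,u_k\in W^{m,\infty}(\R^n)$ are its first $k$ eigenfunctions.
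\end{theorem}
\begin{proof}
By Theorem \ref{th:reg}, the set $\Omega^\ast$ is open. The derivatives of $u$ vanish a.e.\ on $\{u=0\}$. Hence $\Omega^\ast$ coincides with $\{u\neq0\}$, and thus with $E$, up to a null set. By Proposition \ref{prop:exist}, it is bounded and has measure $\omega_0$.

Lemma \ref{la:approx} shows that $u_1,\dots,u_k\in W^{m,2}_0(\Omega^\ast)$. Consequently, for $j\leq k$,
\[
 \Lambda_j(\Omega^\ast)\leq\Lt_j(E)=\Lt_j(\Omega^\ast)\leq\Lambda_j(\Omega^\ast),
\]
and the $u_j$ are eigenfunctions of $\Omega^\ast$. For every $\Omega\in\Oc$ we conclude that
\[
 J(\Omega^\ast)=\Jt(E)\leq\Jt(\Omega)\leq J(\Omega). \qedhere
\]
\end{proof}

The regularity is not special to the minimizer that we constructed.

\begin{corollary}
Assume (F1) and (F2). Every minimizer $\Omega$ of $J$ in $\Oc$ is bounded and has measure $\omega_0$. Its first $k$ eigenfunctions, extended by zero, belong to $W^{m,\infty}(\R^n)$.
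\end{corollary}
\begin{proof}
We have $\Jt(\Omega)\leq J(\Omega)=\min\Jt$. So $\Omega$ minimizes $\Jt$, and (F2) forces $\Lt_j(\Omega)=\Lambda_j(\Omega)$ for $j\leq k$. By induction, the $j$-th eigenfunction in $W^{m,2}_0(\Omega)$ minimizes $a/b$ among the functions in $\W(\Omega)$ that are $b$-orthogonal to the preceding ones. It is therefore a relaxed eigenfunction. Now Proposition \ref{prop:exist} and Theorem \ref{th:reg} apply.
\end{proof}

\begin{corollary}
There is a $c>0$ such that for all $x_0\in\partial\Omega^\ast$ and $0<r\leq1$ the set $\Omega^\ast$ contains a ball of radius $cr$ with center in $B_{2r}(x_0)$. In particular, $|\partial\Omega^\ast|=0$.
\end{corollary}
\begin{proof}
We use the notation of the proof of Lemma \ref{la:nondeg}, with $x=x_0$. The function $u$ does not vanish identically in $B_{r/2}(x_0)$. So Lemma \ref{la:nondeg}, applied with radius $r/2$, gives $G(1)\geq c$. Lemma \ref{la:approx} gives
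\[
 G(2)\leq C,\qquad\|v\|_{W^{m-1,2}(B_2)}\leq Cr^{-1}\sup_{B_{2r}(x_0)}\dist(\cdot,\R^n\setminus\Omega^\ast).
\]
By \eqref{eq:cacc} with $\rho=h=1$, the supremum is at least $cr$. It follows that $\partial\Omega^\ast$ has no points of density one.
\end{proof}

\subsection{Minimizing a single eigenvalue}\label{sec:single}

We turn to $F(x)=x_k$ and restrict ourselves to (V), (B) and (L). If the $k$-th eigenvalue is multiple, the proof of Theorem \ref{th:reg} fails. We will use Lemma \ref{la:resid}(b) instead, at the price of a radius $r_0$ over which we have no control. The layer in \eqref{eq:layer} may then be arbitrarily thin. The next lemma carries the bound from this layer to the whole domain.

\begin{lemma}\label{la:max}
Consider (V), (B) or (L). Let $\Omega$ be open with $|\Omega|\leq2\omega_0$. Let $u\in W^{m,\infty}(\R^n)$ be a smooth solution of the eigenvalue equation in $\Omega$, with $D^ju=0$ outside $\Omega$ for $j<m$. Suppose that $0<\Lambda\leq L$, that $a(u,u)\leq L$, and that for some $\delta>0$
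\[
 |D^mu(x)|\leq L\qquad\text{if }x\in\Omega\text{ and }\dist(x,\partial\Omega)<\delta .
\]
Then $\|D^mu\|_{L^\infty}\leq C$, where $C$ depends only on $L$, $\omega_0$, $n$ and the operator.
\end{lemma}
\begin{proof}
Put $d:=\dist(\cdot,\partial\Omega)$ on $\Omega$. Note that $d\leq C$ and that $\{d\geq\delta\}$ is compact. We use the following form of the weak maximum principle \cite[Theorem 8.16]{GT}. If $f\in C^2(\Omega)$ satisfies $\Delta f\geq-s$ in $\Omega$ and $f\leq c$ on $\{d<\delta\}$, then
\begin{equation}\label{eq:wmp}
 f\leq c+C(n,\omega_0)\,\|s\|_{L^n(\Omega)}\qquad\text{in }\Omega .
\end{equation}
To see this, apply the cited theorem on the relatively compact sets $\{f>c+\eps\}$.

\textbf{Step 1.} Let $v:=\nabla u$ in the cases (V) and (B), and $v:=u$ in the case (L). Let $g$ be the vector with the entries $\dv v$ and $\partial_iv_j-\partial_jv_i$. The identity
\[
 \Delta v_j=\partial_j\dv v+\sum_i\partial_i(\partial_iv_j-\partial_jv_i)
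\]
expresses $\Delta v$ linearly through $\nabla g$, and $\Delta^2v$ through $\nabla\Delta g$.

For (V) and (B), the only nonzero entry of $g$ is $\Delta u$. Its Laplacian is $\Lambda u$ and $-\Lambda\Delta u$, respectively. For (L), taking the divergence and the curl of the equation gives
\[
 -(\alpha+\beta)\Delta\dv v=\Lambda\dv v,\qquad-\alpha\Delta(\partial_iv_j-\partial_jv_i)=\Lambda(\partial_iv_j-\partial_jv_i).
\]
With $Y:=|\nabla v|+|v|+|u|$, we therefore have in all three cases
\begin{equation}\label{eq:struct}
 |g|+|\Delta g|\leq CY,\qquad|\Delta v|\leq C|\nabla g|,\qquad|\Delta^2v|\leq C(|\nabla g|+|v|)\qquad\text{in }\Omega .
\end{equation}
Put $M:=1+\|\nabla v\|_{L^\infty}$, which is finite, and $T:=M^{1-1/n}$. By Lemma \ref{la:approx}, $|v|\leq CMd$ and $Y\leq CM$. By \eqref{eq:poinc}, $\|Y\|_{L^2}\leq C$. Interpolation gives
\begin{equation}\label{eq:interp}
 \|Y\|_{L^{2n}}\leq CT .
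\end{equation}

\textbf{Step 2.} We apply \eqref{eq:wmp} to the entries of $\pm g$, which are bounded by $C$ on $\{d<\delta\}$. By \eqref{eq:struct} and \eqref{eq:interp}, $|g|\leq CT$ in $\Omega$. The interior gradient estimate for Poisson's equation in $B_{d(x)}(x)$ then yields
\[
 d(x)\,|\nabla g(x)|\leq C\sup_\Omega|g|+C\,d(x)^{3/2}\|\Delta g\|_{L^{2n}(\Omega)}\leq CT .
\]
Together with $|v|\leq CMd$, this shows that
\begin{equation}\label{eq:cross}
 |v\cdot\Delta v|\leq CMT\qquad\text{in }\Omega .
\end{equation}

\textbf{Step 3.} For a constant $\gamma>0$ consider
\[
 P:=|\nabla v|^2-v\cdot\Delta v+\gamma|g|^2 .
\]
In $\Delta P$, the two terms $2\nabla v:\nabla\Delta v$ cancel, and we find
\[
 \Delta P=2|D^2v|^2-|\Delta v|^2-v\cdot\Delta^2v+2\gamma|\nabla g|^2+2\gamma\,g\cdot\Delta g .
\]
By \eqref{eq:struct} and Young's inequality, we can fix $\gamma\leq C$ such that $\Delta P\geq-CY^2$. On $\{d<\delta\}$ we have $P\leq CMT$, by the hypothesis and \eqref{eq:cross}. Thus \eqref{eq:wmp} and \eqref{eq:interp} give $P\leq CMT+CT^2\leq CMT$ in $\Omega$. Using \eqref{eq:cross} once more,
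\[
 |\nabla v|^2\leq P+|v\cdot\Delta v|\leq CM^{2-1/n}\qquad\text{in }\Omega .
\]
Outside $\Omega$ we have $\nabla v=0$ almost everywhere. Hence $M^2\leq CM^{2-1/n}$, and so $M\leq C$.
\end{proof}

In the proof of the last theorem we approximate the minimizer by larger sets, as in \cite{BMPV}, and the functional by $\ell^p$-norms, as in \cite{KL2}.

\begin{theorem}\label{th:single}
Consider (V), (B) or (L), and let $k\in\mathbb N$. Then $\Lt_k$ has a bounded minimizer among the measurable subsets of $\R^n$ of measure at most $\omega_0$. Every minimizer $E$ has an eigenfunction $u$ for the eigenvalue $\Lt_k(E)$ with
\[
 u\in W^{m,\infty}(\R^n)\cap W^{m,2}_0(E^\circ).
\]
\end{theorem}
\begin{proof}
Existence and boundedness follow from Proposition \ref{prop:exist}. Let $E$ be a minimizer, $\lambda:=\Lt_k(E)$ and $L_0:=\kappa\lambda/\omega_0$. If $A\supset E$ has finite measure, we shrink it to measure $\omega_0$ and obtain
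\begin{equation}\label{eq:super}
 \Lt_k(A)\geq\lambda\,\big(1+|A\setminus E|/\omega_0\big)^{-\kappa}\geq\lambda-L_0|A\setminus E| .
\end{equation}

Modulo null sets, the sets $A\supset E$ of finite measure form a complete metric space with distance $|A\triangle A'|$. On this space $F_p$ is finite and nonnegative, and it is lower semicontinuous by Lemma \ref{la:cpt}(b). Ekeland's variational principle \cite{Eke}, started at $E$ with slope $L_0+1$, gives a set $A_p\supset E$ with
\begin{align}
 F_p(A_p)+(L_0+1)\,|A_p\setminus E|&\leq F_p(E),\label{eq:ek1}\\
 F_p(A_p)-F_p(A')&\leq(L_0+1)\,|A'\setminus A_p|\qquad\text{for all }A'\supset A_p .\label{eq:ek2}
\end{align}
We have $F_p(A_p)\geq\Lt_k(A_p)$ and $F_p(E)\leq k^{1/p}\lambda$. So \eqref{eq:super} and \eqref{eq:ek1} imply
\[
 |A_p\setminus E|\leq(k^{1/p}-1)\lambda\to0\qquad\text{as }p\to\infty .
\]
In particular, $|A_p|\leq2\omega_0$ for large $p$. By \eqref{eq:super} and monotonicity, $\Lt_k(A_p)\to\lambda$.

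Let $u^p$ be a $k$-th eigenfunction of $A_p$. By \eqref{eq:ek2} and Lemma \ref{la:resid}(b), it satisfies \eqref{eq:hyp} with $A=A_p$. The radius $r_0$ depends on $p$, but the constant $K$ does not. Lemma \ref{la:reg} shows that $u^p$ fulfils the hypotheses of Lemma \ref{la:max} on $A_p^\circ$, with $L$ independent of $p$. Consequently, $\|D^mu^p\|_{L^\infty}\leq C$ uniformly in $p$.

By Lemma \ref{la:cpt}(b), a subsequence of $(u^p)_p$ converges weakly in $W^{m,2}$ to some $u\in\W(E)$ with $b(u,u)=1$. Since $\W(E)\subset\W(A_p)$, we can pass to the limit in the eigenvalue equation:
\[
 a(u,\varphi)=\lambda\,b(u,\varphi)\qquad\text{for all }\varphi\in\W(E).
\]
The uniform bound gives $D^mu\in L^\infty$. As $u\in W^{m,2}(\R^n)$, it follows that $u\in W^{m,\infty}(\R^n)$. The derivatives of order less than $m$ are continuous, so they vanish outside $E^\circ$. Lemma \ref{la:approx} gives $u\in W^{m,2}_0(E^\circ)$.
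\end{proof}

In conclusion, every functional satisfying (F1) and (F2) has a bounded open minimizer $\Omega^\ast$ of measure $\omega_0$, and its first $k$ eigenfunctions are of class $C^{m-1,1}(\R^n)$. For the $k$-th eigenvalue of (V), (B) and (L), the optimal value is an eigenvalue of the open set $E^\circ$, with an eigenfunction of the same regularity. Our argument does not control the remaining eigenfunctions of $E$, and so it does not show that this value equals $\Lambda_k(E^\circ)$.

\end{document}
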